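\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\vp}{\varphi}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Self-Similar Solutions of the Kinetic Equation\\ of Weak Alfv\'en Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave kinetic equation of weak magnetohydrodynamic turbulence. In simulations its spectrum reaches infinite wave numbers in finite time, behind a front which leaves a power law steeper than the Kolmogorov--Zakharov law $k^{-2}$. This is attributed to a self-similar solution of the second kind, whose exponent solves a nonlinear eigenproblem. We prove that this eigenproblem has solutions. As for Fisher--KPP waves, there is a solution with a fast tail and a continuum of solutions with slow tails. The fast solution leaves an energy spectrum $k^{-\nu}$ with $2.48<\nu<2.53$. Our bounds exclude the two values $7/3$ and $2.80$ which have been proposed on numerical grounds. The proof rests on weighted moment estimates and on a monotonicity property of the kernel.
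\end{abstract}

\noindent{\bf AMS Class. No.} 35C06, 45G10, 45K05, 76F55, 76W05

\section{Introduction}

A conducting fluid in a strong magnetic field carries Alfv\'en waves, and their collisions move energy to small scales across the field. For weak waves this transfer is governed by a kinetic equation derived by Galtier, Nazarenko, Newell and Pouquet \cite{GNNP} (see also \cite{N}). We consider its basic case: shear waves without cross-helicity, isotropic in the plane perpendicular to the field. The modes with vanishing parallel wave number then satisfy a closed equation which reads, after a change of time unit,
\begin{equation}\label{eq:wke}
\partial_t n(t,k)=\int_{\R^2}\sigma(\bk,\bp)\,n(t,q)\bigl[n(t,p)-n(t,k)\bigr]\,d\bp=:Q(n),
\qquad
\sigma(\bk,\bp)=\frac{(\bk\cdot\bp)^2\,|\bk\times\bp|^2}{k^2p^2q^2}.
\end{equation}
Here $\bk,\bp\in\R^2$, $\bq=\bp-\bk$, and $k,p,q$ are the lengths of these vectors. The energy spectrum is $E=2\pi k\,n$, and the stationary Kolmogorov--Zakharov solution is $E\propto k^{-2}$.

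In the simulations of \cite{GNNP}, a front reaches $k=\infty$ at a finite time $T$, and the spectrum behind it is close to $k^{-7/3}$ instead of $k^{-2}$. Such anomalous transient spectra are also observed in other kinetic equations and closures (see \cite{CNa,CNe,LLPR}). They are described by self-similar solutions
$$n(t,k)=(T-t)^{\beta x}F\bigl((T-t)^\beta k\bigr),\qquad \beta=\frac1{4-x}>0,$$
whose exponent $x$ is not given by any conservation law. The pair $(x,F)$ has to solve the nonlinear eigenproblem
\begin{equation}\label{eq:eigen}
-\beta\,\bigl(xF+kF'\bigr)=Q(F),\qquad F\geq0 .
\end{equation}
If $F(k)\sim Ak^{-x}$ near zero, the spectrum at time $T$ is $E\propto k^{1-x}$.

We understand \eqref{eq:eigen} in the weak sense. Set $D=k\frac{d}{dk}$ and $M_s=\int_{\R^2}k^sF\,d\bk$. Let $\langle\cdot\rangle$ denote the mean over the angle $\theta$ between $\bk$ and $\bq$, so that $p^2=k^2+2kq\cos\theta+q^2$. Define
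\begin{equation}\label{eq:Gamma}
\Gamma_\vp(k,q)=\bigl\langle\sigma\,[\vp(p)-\vp(k)]\bigr\rangle
=k^2\Bigl\langle\sin^2\theta\,\Bigl(1-\frac{q^2\sin^2\theta}{p^2}\Bigr)[\vp(p)-\vp(k)]\Bigr\rangle .
\end{equation}
A \emph{profile} with exponent $x<4$ is a radial function $F\geq0$ with finite enstrophy, $0<M_2<\infty$, such that for all $\vp\in C^3_c(0,\infty)$
\begin{equation}\label{eq:weak}
\int F\,\bigl[\vp+\beta(D-2)\vp\bigr]\,d\bk=\iint F(k)F(q)\,\Gamma_\vp(k,q)\,d\bk\,d\bq=:\Q(\vp).
\end{equation}
The last integral converges absolutely, as shown in Section~\ref{se:kernel}.

\medskip

Problem \eqref{eq:eigen} was formulated by Bell, Grebenev, Medvedev and Nazarenko \cite{BGMN}, who ask for the exponent of the positive solution with the fastest decay at infinity. Taking existence for granted, they show that the tail is a power law and relate it to $x$ and to an integral of $F$. They compute $x\approx3.80$, whereas the spectrum of \cite{GNNP} corresponds to $x=10/3$. Existence of solutions of the second kind is known for diffusion models, where the problem reduces to a phase plane \cite{GNMSC,TNGM}. Solutions of the first kind, with exponents fixed by conservation laws, have been constructed for a quadratic wave kinetic equation in \cite{KV}. The lack of an existence proof in the second kind case for integral wave kinetic equations, including \eqref{eq:wke}, is pointed out in \cite{SGMN}; see also \cite{EV} for the Schr\"odinger case.

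Our purpose is to give such a proof for \eqref{eq:wke} and to locate the exponent. To a profile we associate
\begin{equation}\label{eq:P}
\bar s=\sup\{s:M_s<\infty\},\qquad w=\frac{16}{M_2},\qquad P(s)=s^2+2s+2-w\bigl(1+\beta(s-2)\bigr).
\end{equation}
The roots of $P$ give the two possible tails $k^{-s-2}$. We say that the profile is \emph{fast} if these roots are real and $\bar s$ is the larger one. A double root is allowed.

\begin{theorem}[Existence and exponents]\label{th:main}
\begin{enumerate}
\item[(i)] There exists a fast nonincreasing profile. Let $x^*$ be the supremum of the exponents of such profiles. Then every $x\in(x^*,4)$ is the exponent of a nonincreasing profile.
\item[(ii)] For every profile, $\bar s$ is a root of $P$ and $x>17/5$. If $M_4<\infty$, then $x<74/21$. Every fast profile has $4<\bar s<9/2$, and thus $M_4<\infty$.
\item[(iii)] Every nonincreasing profile is positive and continuous, and has $x>3.48$. There are $A,B>0$ such that
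$$F(k)\sim Ak^{-x}\quad(k\to0),\qquad F(k)\sim Bk^{-\bar s-2}(\log k)^j\quad(k\to\infty),$$
where $j\in\{0,1\}$, and $j=0$ if $\bar s$ is a simple root.
\end{enumerate}
In particular the fast profiles of (i) satisfy $3.48<x<3.53$.
\end{theorem}

Thus no profile has the exponent $10/3$. A profile with exponent $3.80$ does exist, but it has $M_4=\infty$, so it is not the one with the fastest decay.

The existence proof uses a truncated eigenproblem with a small source and weighted moment bounds at both ends of the half-line, a technique used for growth-fragmentation equations in \cite{DG}. The speed is adjusted so as to pin the front, as is usual for travelling waves (see \cite{BNPR}). The asymptotics are obtained by the Laplace transform method of \cite{DK,CC}.

In Section~\ref{se:kernel} we collect the properties of the kernel and compute it on some examples. Theorem~\ref{th:main} is proved in Section~\ref{se:proof}, and Section~\ref{se:concl} lists what remains open. The Appendix contains the proof of a monotonicity lemma and the two classical theorems on Laplace transforms that we use.

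\section{The kernel}\label{se:kernel}

Throughout, $F\geq0$ is radial with $M_2<\infty$, $B_r$ is the disc of radius $r$, and
$$d\mu=k^2F\,d\bk,\qquad \omega(k)=\int\min\Bigl(1,\frac qk\Bigr)\,d\mu(\bq).$$
Note that $\omega(k)\to0$ as $k\to\infty$, and that $\omega(k)\leq M_{2+\delta}k^{-\delta}$ for $0\le\delta\leq1$. The kernel $\sigma$ is symmetric and $0\leq\sigma\leq\min(k,p)^2$.

\subsection{Properties}

\begin{lemma}[Distant interactions]\label{lm:exp}
Let $\vp\in C^3(0,\infty)$ and $k>0$. Assume that $|D^j\vp(p)|\leq\Phi(k)\,p/k$ for $p\leq2k$ and $0\le j\leq3$. Then for $q\leq k$, with an absolute constant $C$,
$$\Bigl|\Gamma_\vp(k,q)-\frac{q^2}{16}(D^2+2D)\vp(k)\Bigr|+\Bigl|\Gamma_\vp(q,k)-\frac{q^2}8\vp(k)\Bigr|\leq C\,\Phi(k)\,\frac{q^3}k .$$
\end{lemma}

\begin{proof}
Let $r=q/k$. For $r\geq1/2$ every term is $O(\Phi k^2)$. For $r\leq1/2$ we have $\log(p/k)=r\cos\theta+r^2(\frac12-\cos^2\theta)+O(r^3)$, so that
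$$\vp(p)-\vp(k)=\Bigl(r\cos\theta+r^2\bigl(\tfrac12-\cos^2\theta\bigr)\Bigr)D\vp(k)+\tfrac12r^2\cos^2\theta\,D^2\vp(k)+O(\Phi r^3).$$
We insert this in \eqref{eq:Gamma} and use $\langle\sin^2\theta\rangle=\frac12$, $\langle\sin^2\theta\cos\theta\rangle=0$ and $\langle\sin^2\theta\cos^2\theta\rangle=\frac18$. This gives the first bound. For the second, $1-k^2\sin^2\theta/p^2=\cos^2\theta+O(r)$ and $\vp(p)-\vp(q)=\vp(k)+O(\Phi r)$.
\end{proof}

We call $\vp\in C^3(0,\infty)$ a \emph{weight of order} $s\geq1$ if $|D^j\vp|\leq Ck^s$ for $j\leq3$. Lemma~\ref{lm:exp} then applies with $\Phi=Ck^s$, and gives
\begin{equation}\label{eq:bound}
|\Gamma_\vp(k,q)|\leq C\max(k,q)^s\min(k,q)^2 .
\end{equation}
By cutting off and dominated convergence, \eqref{eq:weak} extends to the weights of order $s$ whenever $M_s<\infty$. In particular, a profile satisfies
\begin{equation}\label{eq:moments}
\bigl(1+\beta(s-2)\bigr)M_s=\Q(k^s)\qquad\text{for }s\in\mathbb C\text{ with }\re s\geq1,\ M_{\re s}<\infty .
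\end{equation}
Next, integrating first in the smaller of the two wave numbers, Lemma~\ref{lm:exp} gives
\begin{equation}\label{eq:far}
\Q(\vp)=\int F\,\Bigl[\frac{M_2}{16}(D^2+2D+2)\vp+\mathcal R_\vp\Bigr]\,d\bk,\qquad|\mathcal R_\vp(k)|\leq C\,\Phi(k)\,\omega(k),
\end{equation}
as soon as $\int\Phi F<\infty$. Here the bracket equals $\int_{q<k}F(q)[\Gamma_\vp(k,q)+\Gamma_\vp(q,k)]\,d\bq$.

For bounded $\vp$ and fixed $q$, the change of variables $(\bk,\bq)\to(\bp,-\bq)$ gives
\begin{equation}\label{eq:sym}
\int F(k)\,\Gamma_\vp(k,q)\,d\bk=\frac12\int\bigl\langle\sigma\,[F(k)-F(p)]\,[\vp(p)-\vp(k)]\bigr\rangle\,d\bk .
\end{equation}
Cutting off $\vp'$ at infinity, we deduce for weights of order $s$ with $M_s<\infty$ that
\begin{equation}\label{eq:pos}
F\text{ nonincreasing and }\vp\text{ nondecreasing}\quad\Longrightarrow\quad\Q(\vp)\geq0 .
\end{equation}

The last property allows us to work with nonincreasing functions. For $k<R$, let $Q_R(F)(k)$ be the integral in \eqref{eq:wke} restricted to $\bp\in B_R$. Set $Q_R(F)=0$ outside $B_R$.

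\begin{lemma}[Monotonicity]\label{lm:mono}
Let $F\ge0$ be bounded, nonincreasing and supported in $\overline{B_R}$. Then $F+\tau Q_R(F)$ is nonnegative and nonincreasing for $0\le\tau\leq(\pi R^4\|F\|_\infty)^{-1}$.
\end{lemma}

The proof is given in Appendix~\ref{ap:mono}.

\subsection{Examples}

We write $\Gamma_s$ for $\Gamma_\vp$ when $\vp=k^s$, and we set $r=\min(k,q)/\max(k,q)$. Since $\sin^4\theta=\frac38-\frac12\cos2\theta+\frac18\cos4\theta$, Poisson's formula gives
$$H:=\Bigl\langle\frac{\sin^4\theta}{p^2}\Bigr\rangle=\frac{3-r^2}{8\max(k,q)^2}.$$

\noindent{\bf Second moment.} From \eqref{eq:Gamma} we find $\Gamma_2=k^2q^2(\frac18+k^2H)\geq0$. Therefore
\begin{equation}\label{eq:G2}
\Gamma_2(k,q)+\Gamma_2(q,k)=\frac{k^2q^2}8\,(5+2r^2-r^4),\qquad \frac5{16}M_2^2\leq\Q(k^2)\leq\frac38M_2^2 .
\end{equation}
For a profile, \eqref{eq:moments} reads $M_2=\Q(k^2)$, so that
\begin{equation}\label{eq:w}
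w=5+\frac1{M_2^2}\iint(2r^2-r^4)\,d\mu\,d\mu\in(5,6).
\end{equation}

\noindent{\bf Fourth moment.} We have $\langle\sin^2\theta\,(p^4-k^4)\rangle=\frac32k^2q^2+\frac12q^4$ and $\langle p^2\sin^4\theta\rangle=\frac38(k^2+q^2)$. Since $k^2H\leq\frac38$, we get
\begin{equation}\label{eq:G4}
\Gamma_4=k^2q^2\Bigl(\frac98k^2+\frac18q^2+k^4H\Bigr),\qquad\Q(k^4)\leq\frac{13}8M_2M_4 .
\end{equation}

\noindent{\bf High moments.} Let $a\geq2$ and $z=p^2/k^2$. Then $z^a-1\geq a(z-1)+\frac{a(a-1)}2(z-1)_+^2$. The first term contributes $ak^{2a-2}\Gamma_2\geq0$ to $\Gamma_{2a}$. Where $\cos\theta>0$, we have $z-1\geq2(q/k)\cos\theta$ and $1-q^2\sin^2\theta/p^2\geq\cos^2\theta$. As $\langle\sin^2\theta\,(\cos\theta)_+^4\rangle=\frac1{32}$, we obtain
\begin{equation}\label{eq:Ghigh}
\Gamma_{2a}(k,q)\geq\frac{a(a-1)}{16}\,k^{2a}q^2 .
\end{equation}

\section{Proof of the main theorem}\label{se:proof}

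We first study the tail of an arbitrary profile, which gives (ii). We then solve a truncated problem and remove the truncation, which gives (i). The last two subsections prove (iii).

\subsection{A preliminary lemma}

\begin{lemma}[Tail]\label{lm:tail}
For every profile, $2<\bar s<\infty$ and $P(\bar s)=0$. Moreover $P(s)M_s$ extends holomorphically to a strip $2<\re s<\bar s+\delta$ with $\delta>0$.
\end{lemma}

\begin{proof}
Take $\vp=k^2\bigl(k/(1+k/N)\bigr)^\delta$, a weight of order $2$. Uniformly in $N$ we have $D^j\vp=(2^j+O(\delta))\vp$, and we can take $\Phi=C\vp$. By \eqref{eq:weak} and \eqref{eq:far},
$$\Bigl(\frac{10}w-1-C\delta\Bigr)\int\vp F\leq C\int\omega\,\vp F .$$
By \eqref{eq:w} the left coefficient is positive for small $\delta$. Since $\omega$ tends to zero at infinity, $\int\vp F$ is bounded independently of $N$. Hence $M_{2+\delta}<\infty$.

If all the moments of order at least $2$ were finite, \eqref{eq:moments} and \eqref{eq:Ghigh} would give $1+\beta(2a-2)\geq a(a-1)/w$ for all $a\geq2$. This is false for large $a$, so $\bar s<\infty$.

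For $2<\re s<\bar s$, formulas \eqref{eq:moments} and \eqref{eq:far} give
$$P(s)M_s=-w\int\mathcal R_{k^s}F\,d\bk .$$
The integrand is holomorphic in $s$, and $|\mathcal R_{k^s}|\leq Ck^{\re s}\min(1,k^{-\delta})$ locally uniformly in $s$. So the right side is holomorphic for $2<\re s<\bar s+\delta$. By Landau's theorem (Appendix~\ref{ap:laplace}), applied to $\int_{k>1}k^sF$, the point $\bar s$ is a singularity of $M_s$. Therefore $P(\bar s)=0$.
\end{proof}

We can now prove (ii). We have $P(2+t)=t^2-(w\beta-6)t+10-w$. One root in $t$ is positive, and the product of the roots is $10-w\in(4,5)$. So $P$ has real roots $2<s_-\leq s_+$, and
\begin{equation}\label{eq:KPP}
\beta\geq\frac{6+2\sqrt{10-w}}w .
\end{equation}
Since $w<6$, we get $\beta>5/3$, that is $x>17/5$.

If $M_4<\infty$, then \eqref{eq:moments} and \eqref{eq:G4} give
\begin{equation}\label{eq:upper}
1+2\beta\leq\frac{26}w .
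\end{equation}
Since $w>5$, we get $\beta<21/10$, that is $x<74/21$.

A fast profile has $\bar s=s_+\geq2+\sqrt{10-w}>4$. Then \eqref{eq:upper} holds, which means $P(4)\geq0$, so $s_-\geq4$. Hence $s_+-2\leq(10-w)/2<5/2$. This proves (ii).

\subsection{Truncated problem}

Fix $\beta_0\geq3/2$ and let $R$ be large. Let $\mathcal K_R$ be the set of radial nonincreasing functions $F\geq0$ which are constant on $B_{1/R}$, vanish outside $B_R$, and satisfy $M_2=1$. This set is bounded in $L^\infty$, and it is convex and compact in $L^1$. For $F\in\mathcal K_R$ we set $m=\mu(B_1)$ and
$$g=\Q(k^2),\qquad c=g\Bigl(\beta_0+R\bigl(\tfrac45-m\bigr)_+\Bigr),\qquad S=\min\Bigl(\tfrac1{100},R\bigl(m-\tfrac45\bigr)_+\Bigr).$$
The speed $c$ and the source strength $S$ serve to keep $m$ close to $4/5$. By construction,
\begin{equation}\label{eq:alt}
c=\beta_0g\qquad\text{or}\qquad S=0 .
\end{equation}

By the symmetry of $\sigma$,
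$$\Q_R(\vp):=\int\vp\,Q_R(F)\,d\bk=\frac12\iint_{B_R\times B_R}\sigma\,F(q)\,[F(k)-F(p)]\,[\vp(p)-\vp(k)]\,d\bk\,d\bp ,$$
and $\Q(\vp)$ is the same integral over $\R^2\times\R^2$. If $\vp$ is nondecreasing, the integrand is nonnegative, so
\begin{equation}\label{eq:QRup}
0\leq\Q_R(\vp)\leq\Q(\vp).
\end{equation}
If in addition $\vp$ is constant on $[R/2,\infty)$, the pairs outside $B_R\times B_R$ with $q\leq R/2$ do not contribute. Hence
\begin{equation}\label{eq:QRlow}
\Q_R(\vp)\geq\iint_{q\leq\rho}F(k)F(q)\,\Gamma_\vp(k,q)\,d\bk\,d\bq\qquad\text{for all }\rho\leq R/2 .
\end{equation}
We put $\gamma=\Q_R(k^2)+S$. By \eqref{eq:G2} and \eqref{eq:QRup},
$$\tfrac5{16}\leq g\leq\tfrac38,\qquad c\geq\tfrac{15}{32},\qquad0\leq\gamma\leq g+S\leq0.385 .$$

Let $G_R=\frac2{\pi R^4}\mathbf 1_{B_R}$, whose second moment is $1$. Let $\Lambda_hf(k)=e^{4h}f(e^hk)$. Let $\Pi$ replace a function on $B_{1/R}$ by its mean there for the measure $k^2d\bk$. Both $\Lambda_h$ and $\Pi$ preserve monotonicity and the second moment. By Lemma~\ref{lm:mono}, for small $\tau$ the continuous map
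$$F\longmapsto\frac1{1+\tau\gamma}\,\Pi\,\Lambda_{c\tau}\bigl(F+\tau Q_R(F)+\tau SG_R\bigr)$$
sends $\mathcal K_R$ into itself. It has a fixed point by Schauder's theorem.

Let $\vp=k^2\psi$, where $\psi$ is smooth and constant on $(0,1/R]$. The fixed point satisfies
$$(1+\tau\gamma)\int\vp F=\int k^2\psi(e^{-c\tau}k)\bigl(F+\tau Q_R(F)+\tau SG_R\bigr).$$
We subtract $\int\vp F$, divide by $\tau$, and let $\tau\to0$ along a subsequence which converges in $\mathcal K_R$. We obtain $F=F_R\in\mathcal K_R$ such that, for all these $\vp$,
\begin{equation}\label{eq:trunc}
\int F\,\bigl[\gamma\vp+c\,(D-2)\vp\bigr]\,d\bk=\Q_R(\vp)+S\int\vp\,G_R\,d\bk .
\end{equation}

\subsection{Limit as $R\to\infty$}\label{se:limit}

The constants below may depend on $\beta_0$, but not on $R$. We fix a smooth nondecreasing function $\chi$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$.

\paragraph{\it First estimate: upper bound for $c$.}
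If $m\geq4/5$, then $c\leq3\beta_0/8$. Otherwise $S=0$ and $M_4^+:=\int_{k>1}k^4F\geq1/5$, so that $M_4\leq1+M_4^+\leq6M_4^+$. We take $\vp=k^4\chi$ in \eqref{eq:trunc}. By \eqref{eq:QRup} and \eqref{eq:bound},
$$2c\,M_4^+\leq\Q(\vp)\leq CM_4\le 6CM_4^+ .$$
In both cases $c\leq C$. By the definition of $c$, this implies $m\geq4/5-C/R$. From now on $R$ is so large that $m\geq0.79$.

\paragraph{\it Second estimate: a moment of order larger than $2$.}
Choose $\delta\in(0,1)$, independent of $R$, such that $(c+1)\delta\leq1/200$. Define $\vp$ by $\vp(1)=1$ and $D\vp=\lambda\vp$, where $\lambda$ is smooth, takes values in $[0,2+\delta]$, and satisfies
$$\lambda=2\ \text{ on }(0,1],\qquad\lambda=2+\delta\ \text{ on }\bigl[L,\tfrac R{2L}\bigr],\qquad\lambda=0\ \text{ on }\bigl[\tfrac R2,\infty\bigr),\qquad|D\lambda|+|D^2\lambda|\leq\delta .$$
This is possible with $L$ depending only on $\delta$. On $(0,2R]$, the function $\vp$ is comparable to $k^2\max(1,k)^\delta$, uniformly in $R$. So Lemma~\ref{lm:exp} applies with $\Phi=C\vp$ for $k\leq R$.

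We use \eqref{eq:trunc}, and \eqref{eq:QRlow} with $\rho=1$. For fixed $K\geq1$, the region $k\leq K$ contributes at most a constant $C_K$, because $M_2=1$. Thus
$$S\int\vp\,G_R+\int_{k>K}\vp F\,\Bigl[\frac m{16}(\lambda^2+2\lambda+D\lambda)-\gamma-c(\lambda-2)-\frac Ck\Bigr]\leq C_K .$$
Since $c>3/8$, the function $\lambda\mapsto\frac m{16}(\lambda^2+2\lambda)-c\lambda$ decreases on $[0,2]$. The bracket is therefore at least
$$\frac m2-\gamma-(c+1)\delta-\frac Ck\geq0.395-0.385-\frac1{200}-\frac Ck ,$$
which exceeds $1/400$ when $K$ is large. We conclude that
\begin{equation}\label{eq:right}
M_{2+\delta}+S\,R^\delta\leq C .
\end{equation}
In particular $S\to0$. With the definition of $S$ and the first estimate, this gives $m\to4/5$.

\paragraph{\it Third estimate: lower bound for $\gamma$.}
Let $\vp(k)=\int_0^k2p\,\bigl(1-\chi(2p/R)\bigr)\,dp$. This is a weight of order $2$, uniformly in $R$. It equals $k^2$ on $[0,R/4]$ and is constant on $[R/2,\infty)$. Both $\vp$ and $k^2-\vp$ are nondecreasing, and $\Gamma_\vp=\Gamma_2$ for $k,q\leq R/8$. By \eqref{eq:QRlow} with $\rho=R/8$ and by \eqref{eq:bound},
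$$\gamma\geq\Q_R(\vp)\geq g-C\mu(\{k>R/8\})\geq g-CR^{-\delta}.$$
Since also $\gamma\leq g+S$, we have $\gamma-g\to0$.

\paragraph{\it Fourth estimate: a moment of order smaller than $2$.}
Let $\ell$ be a fixed smooth nondecreasing function on $\R$, constant on $(-\infty,0]$, with $\ell(t)=t$ for $t\geq1$. For small $\varepsilon>0$ set $\psi(k)=R^\varepsilon e^{-\varepsilon\ell(\log Rk)}$. Then $\psi$ is nonincreasing, is constant on $(0,1/R]$, and equals $k^{-\varepsilon}$ for $k\geq e/R$. Moreover $|D^j\psi|\leq C\varepsilon\psi$ for $1\leq j\leq3$, so $\vp=k^2\psi$ is nondecreasing.

For fixed $k$, Lemma~\ref{lm:exp} applies to the function $p\mapsto p^2(\psi(p)-\psi(k))$ with $\Phi(k)=C\varepsilon k^2\psi(k)$. Together with \eqref{eq:G2}, this gives
$$\Gamma_\vp(k,q)+\Gamma_\vp(q,k)\leq\Bigl(\frac34+C\varepsilon\Bigr)k^2q^2\psi(k)\qquad\text{for }q\leq k .$$
For $q\leq k\leq1$ we have $\psi(k)\leq\frac12(\psi(k)+\psi(q))$, and $\psi(k)\le 1$ for $k\geq1$. Hence
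$$\iint_{q\leq k}\psi(k)\,d\mu\,d\mu\leq\frac m2\int\psi\,d\mu+1 .$$
From \eqref{eq:trunc} and \eqref{eq:QRup} we get
$$(\gamma-C\varepsilon)\int\psi\,d\mu\leq\Bigl(\frac38+C\varepsilon\Bigr)m\int\psi\,d\mu+C .$$
Now $\liminf\gamma\geq\frac5{16}$, while $\frac38m\to\frac3{10}<\frac5{16}$. For a fixed small $\varepsilon$ and all large $R$, we obtain
\begin{equation}\label{eq:left}
\int\max(k,1/R)^{-\varepsilon}\,d\mu\leq C .
\end{equation}

\medskip

We can now pass to the limit. Monotonicity and $M_2=1$ give $F_R\leq Ck^{-4}$. By Helly's theorem, a subsequence converges almost everywhere to a nonincreasing function $F_\infty$. By \eqref{eq:right} and \eqref{eq:left}, $k^2F_R\to k^2F_\infty$ in $L^1(\R^2)$. In particular the second moment of $F_\infty$ is $1$.

For a weight of order $2$ the function $\Gamma_\vp/(k^2q^2)$ is bounded, so $\Q(\vp)$ passes to the limit. If $\vp\in C_c^\infty(0,\infty)$ and $R$ is large, the pairs missing from $\Q_R(\vp)$ have one point in the support of $\vp$ and $q\geq R/2$. Thus $|\Q(\vp)-\Q_R(\vp)|\leq C\int_{q\geq R/2}F_R\to0$.

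Along a further subsequence, $\gamma$ and $g$ tend to some $\gamma_\infty\geq5/16$, and $c\to\beta\gamma_\infty$ with $\beta\geq\beta_0$. The limit of \eqref{eq:trunc} says that $F_\infty/\gamma_\infty$ is a nonincreasing profile. Its exponent is $4-1/\beta$, and $w=16\gamma_\infty$.

By \eqref{eq:alt}, either $\beta=\beta_0$, or $S=0$ for all large $R$ in the subsequence.

\subsection{Selection of the fast tail}

\paragraph{\it Fifth estimate: moments between the two roots.}
Assume that $S=0$ along the subsequence. We claim that the limit profile is fast. By Lemma~\ref{lm:tail} there is nothing to prove if $s_-=s_+$. Otherwise fix $s\in(s_-,s_+)$, so that $P(s)<0$. We take $\vp=k^s\chi$ in \eqref{eq:trunc} and use \eqref{eq:QRup} and \eqref{eq:far}. By \eqref{eq:right}, $\omega\leq C\min(1,k^{-\delta})$ uniformly in $R$. Hence
$$\int_{k>1}k^sF_R\,\Bigl[\gamma+c(s-2)-\frac{s^2+2s+2}{16}-Ck^{-\delta}\Bigr]\leq C .$$
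The sum of the first three terms in the bracket tends to $-P(s)/16>0$. So $\int k^sF_R$ is bounded, and $\bar s\geq s>s_-$ by Fatou's lemma. Lemma~\ref{lm:tail} then forces $\bar s=s_+$, as claimed.

\medskip

We have shown that for every $\beta_0\geq3/2$ there is a nonincreasing profile with $\beta\geq\beta_0$, which is fast unless $\beta=\beta_0$. Take first $\beta_0=3/2$. Every profile has $\beta>5/3$, so this one is fast. Take next $\beta_0=1/(4-x)$ with $x\in(x^*,4)$. The profile has exponent at least $x$, so it is not fast. Therefore its exponent is $x$. This proves (i).

\subsection{Proof of $x>3.48$}

Let $F$ be any nonincreasing profile. For $\zeta,\alpha\in\R$, the function $\frac12|2+i\zeta|\,k^2-\re\bigl(e^{i\alpha}k^{2+i\zeta}\bigr)$ is a nondecreasing weight of order $2$. By \eqref{eq:pos} and \eqref{eq:moments}, and since $\alpha$ is arbitrary,
$$\frac{|M_{2+i\zeta}|^2}{M_2^2}\leq\frac{4+\zeta^2}{4(1+\beta^2\zeta^2)} .$$
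In \eqref{eq:w} we have $r=e^{-|z|}$ with $z=\log k-\log q$. The Fourier transform of $2e^{-2|z|}-e^{-4|z|}$ is $96/\bigl((4+\zeta^2)(16+\zeta^2)\bigr)$. Therefore
\begin{align*}
w-5&=\frac1{2\pi}\int_\R\frac{96}{(4+\zeta^2)(16+\zeta^2)}\,\frac{|M_{2+i\zeta}|^2}{M_2^2}\,d\zeta\\
&\leq\frac{12}\pi\int_\R\frac{d\zeta}{(16+\zeta^2)(1+\beta^2\zeta^2)}=\frac3{1+4\beta}.
\end{align*}
We combine this bound twice with \eqref{eq:KPP}, whose right side decreases with $w$:
$$\beta>\tfrac53\ \Longrightarrow\ w<5.4\ \Longrightarrow\ \beta>1.9\ \Longrightarrow\ w<5.35\ \Longrightarrow\ \beta>1.927 .$$
Hence $x=4-1/\beta>3.48$.

\subsection{Asymptotics and continuity}

Let $F$ still be a nonincreasing profile. We use the two theorems of Appendix~\ref{ap:laplace}.

\paragraph{\it Behaviour at infinity.}
The nondecreasing function $N(t)=\int_0^te^{(\bar s+3)u}F(e^u)\,du$ has the Laplace transform
$$\frac1{2\pi z}\int_{k>1}k^{\bar s+1-z}F\,d\bk,\qquad\re z>1 .$$
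By Lemma~\ref{lm:tail}, this transform extends meromorphically across the line $\re z=1$. The roots of $P$ are real, so its only singularity on that line is a pole at $z=1$. The order $j+1$ of this pole is at most the multiplicity of the root $\bar s$. Thus $N(t)\sim Be^tt^j$ with $B>0$.

For $h>0$ we get $N(t+h)-N(t)\sim B(e^h-1)e^tt^j$. Divided by $\int_t^{t+h}e^{(\bar s+3)u}du$, this difference lies between $F(e^{t+h})$ and $F(e^t)$. Letting $t\to\infty$ and then $h\to0$, we obtain $F(k)\sim Bk^{-\bar s-2}(\log k)^j$. In particular $F>0$ everywhere.

\paragraph{\it Behaviour at zero.}
The dilations $\Lambda_h$ preserve profiles, so we may assume that $\mu(B_1)=\frac45M_2$. Then $F/M_2$ satisfies \eqref{eq:trunc} for the weights of order $2$, with $\Q$ in place of $\Q_R$, and with $S=0$, $\gamma=w/16>5/16$ and $c=\beta\gamma$. The proof of \eqref{eq:left} applies for every large $R$ and gives $M_{2-\varepsilon}<\infty$. Hence
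$$\underline s:=\inf\{s\geq1:M_s<\infty\}<2 .$$
For $\underline s<\re s<2$, identity \eqref{eq:moments} reads
$$\beta\,(s+2-x)\,M_s=\Q(k^s).$$
The right side is nonnegative for real $s$ by \eqref{eq:pos}. So $\underline s\geq x-2>1$.

By \eqref{eq:bound}, $|\Gamma_s|\leq C(kq)^{1+\re s/2}$ for $1\leq\re s\leq2$. Thus $\Q(k^s)$ is holomorphic in the larger strip $\max(1,2\underline s-2)<\re s<2$. By Landau's theorem, $\underline s$ is a singularity of $M_s$. Therefore $\underline s=x-2$. This point is a simple pole, and it is the only singularity on its vertical line.

The nondecreasing function $t\mapsto F(e^{-t})$ has the Laplace transform $\frac1{2\pi}\int_{k<1}k^{z-2}F\,d\bk$. Ikehara's theorem gives $F(k)\sim Ak^{-x}$ with $A>0$.

\paragraph{\it Continuity.}
Suppose that $F$ has a jump at $k_0>0$. Let $\vp_N$ increase smoothly from $0$ to $1$ across $[k_0-\frac1N,k_0+\frac1N]$. The left side of \eqref{eq:weak} stays bounded as $N\to\infty$. By \eqref{eq:sym} and Fatou's lemma,
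$$\iint_{k<k_0<p}\sigma\,F(q)\,d\bk\,d\bq<\infty .$$
For small $q$, the set $\{k_0-q/2<k<k_0,\ \pi/6<\theta<\pi/3\}$ lies in the domain of integration, and $\sigma$ is bounded below on it. So $\int_{q<1}qF(q)\,d\bq<\infty$, which contradicts $\underline s>1$. The proof of Theorem~\ref{th:main} is complete. \qed

\section{Conclusion, Perspectives}\label{se:concl}

We have constructed self-similar solutions of the second kind for the full integral equation \eqref{eq:wke}. The fast ones have a front $k\sim(T-t)^{-\beta}$ with $1.92<\beta<2.1$, and they leave a spectrum whose exponent is within $0.03$ of $-5/2$.

In the variable $\log k$, formula \eqref{eq:far} shows that the tail diffuses and grows at rates set by the enstrophy. The right side of \eqref{eq:KPP} is the corresponding Fisher--KPP speed. By \eqref{eq:upper}, a fast profile exceeds this speed by at most $(\sqrt{10-w}-2)^2/(2w)<0.006$. We have not decided whether the two speeds are equal, that is, whether $\bar s$ is a double root. Nor have we studied regularity beyond continuity.

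The main remaining questions are the uniqueness of the fast profile up to dilation, and the convergence to it of solutions with rapidly decaying initial data. Our theorem concerns self-similar solutions only and does not answer them. It would also be useful to know how the truncation of distant interactions in a simulation affects the measured exponent, since the enstrophy of a fast profile converges only like $k^{1/2}$, approximately, at small wave numbers.

\appendix

\section{Monotonicity of the kernel}\label{ap:mono}

\begin{proof}[Proof of Lemma~\ref{lm:mono}]
Let $\phi$ be the angle between $\bk$ and $\bp$. Then
$$Q_R(F)(k)=\int_0^RJ(k,p)\,[F(p)-F(k)]\,p\,dp,\qquad J(k,p)=2\int_0^\pi\sigma\,F(q)\,d\phi,$$
where $\sigma=k^2p^2\cos^2\phi\sin^2\phi/q^2$ and $q^2=k^2-2kp\cos\phi+p^2$.

We claim that $k\mapsto J(k,p)$ is nondecreasing for $k<p$ and nonincreasing for $k>p$. By superposition it is enough to treat $F=\mathbf 1_{[0,\rho)}$. Then $J=2\int_0^{\phi_0}\sigma\,d\phi$, where $\phi_0\in[0,\pi]$ is continuous and piecewise smooth in $k$. We have
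$$\partial_k\sigma=\frac{2kp^3\cos^2\phi\,\sin^2\phi\,(p-k\cos\phi)}{q^4}.$$

\noindent{\it First case: $k>p$.} The length $q$ increases with $k$, so $\phi_0$ is nonincreasing. As a function of $\phi$, the derivative $\partial_k\sigma$ is first nonpositive and then nonnegative. By Poisson's formula, $\int_0^\pi\sigma\,d\phi=\frac\pi8p^2(1+p^2/k^2)$, which decreases with $k$. Hence $\int_0^{\phi_0}\partial_k\sigma\,d\phi\leq0$ for every $\phi_0$, and $J$ is nonincreasing.

\medskip

\noindent{\it Second case: $k<p$.} Here $\partial_k\sigma\geq0$, so we only need to consider $0<\phi_0<\pi$. Let $\vartheta$ be the angle opposite to $p$ in the triangle with sides $k,p,q$. Then
$$q\sin\vartheta=p\sin\phi,\qquad q\cos\vartheta=k-p\cos\phi,\qquad\frac{\partial\vartheta}{\partial\phi}=-\frac{p\,(p-k\cos\phi)}{q^2},\qquad\phi+\vartheta\leq\pi .$$
So $\vartheta$ decreases from $\pi$ to some $\vartheta_0$ as $\phi$ goes from $0$ to $\phi_0$. Also $\sigma=k^2\cos^2\phi\sin^2\vartheta$ and $\partial_k\phi_0=-k^{-1}\cot\vartheta_0$. Therefore
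$$\frac{\partial_kJ}{2k}=2\int_{\vartheta_0}^\pi\cos^2\phi\,\sin^2\vartheta\,d\vartheta-\cos^2\phi_0\,\sin\vartheta_0\cos\vartheta_0=:I_1-I_2 .$$
\begin{itemize}
\item If $\vartheta_0\geq\pi/2$, then $I_2\leq0$.
\item If $\vartheta_0<\pi/2$ and $\phi_0\leq\pi/2$, then $I_1\geq\frac\pi2\cos^2\phi_0$ and $I_2\leq\frac12\cos^2\phi_0$.
\item If $\phi_0>\pi/2$, we use $\phi+\vartheta\leq\pi$. It gives $\vartheta_0<\pi/2$, and $\cos^2\phi\geq\cos^2\vartheta$ for $\vartheta\geq\pi/2$, so $I_1\geq\pi/8$. It also gives $|\cos\phi_0|\leq\cos\vartheta_0$, so $I_2\leq\cos^3\vartheta_0\sin\vartheta_0\leq3\sqrt3/16<\pi/8$.
\end{itemize}
This proves the claim.

\medskip

Now let $k<k'<R$ and $J_*=2\pi R^2\|F\|_\infty$, so that $0\le J\leq J_*$. For every $p$ we have
$$J(k,p)\,[F(p)-F(k)]-J(k',p)\,[F(p)-F(k')]\geq-J_*\,[F(k)-F(k')] .$$
This follows from the claim when $p<k$ or $p>k'$, and it is immediate when $k\le p\le k'$. Integrating against $p\,dp$ gives
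$$Q_R(F)(k)-Q_R(F)(k')\geq-\tfrac12R^2J_*\,[F(k)-F(k')] .$$
We also have $Q_R(F)\geq-\frac12R^2J_*F$. The lemma follows.
\end{proof}

\section{Laplace transforms}\label{ap:laplace}

Let $N\geq0$ be locally integrable on $[0,\infty)$. Assume that $\widehat N(z)=\int_0^\infty N(t)e^{-zt}dt$ has a finite abscissa of convergence $a$.

\medskip

\noindent{\bf Landau's theorem} (see \cite[Chapter II]{W}). The function $\widehat N$ has no holomorphic extension to a neighbourhood of the point $a$.

\medskip

\noindent{\bf Ikehara's theorem, in Delange's form} \cite{D}. Assume that $N$ is nondecreasing and that $a>0$. Assume also that $\widehat N$ extends meromorphically to a neighbourhood of $\{\re z\geq a\}$, and that its only pole in this half-plane is at $a$, of order $j+1$. Then $N(t)\sim Be^{at}t^j$ as $t\to\infty$, for some $B>0$.

\end{document}
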